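# Twist-and-store entanglement at the Heisenberg limit with a single rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twist-and-store scheme keeps a Bose–Einstein condensate entangled using only a time-independent Hamiltonian and one rotation, but it retains only a fraction of the maximal quantum Fisher information. We prove that the same resources attain the Heisenberg limit asymptotically. In a bimodal condensate of $N$ atoms with interaction strength $\chi$, a coherent state placed slightly off the saddle point undergoes a half revival and splits into two antipodal packets. One rotation then stores a quantum Fisher information $(1-o(1))N^2$ at all later times. The preparation takes a time $\mathrm{polylog}(N)/(\chi N)$, whereas one-axis twisting needs $\pi/(2\chi)$. A parity measurement attains the corresponding precision. With an additional static coupling, the result extends to spin-1 condensates.

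## I. Introduction

Entangled atoms can measure a phase more precisely than independent ones. For $N$ two-level atoms, the quantum Fisher information (QFI) is at most $N$ without entanglement and at most $N^2$, the Heisenberg limit, with it [1]. In a condensate the entanglement comes from collisions. These keep acting after a useful state has formed, and they generally degrade it.

Building on Ref. [2], Niezgoda, Witkowska and Mirkhalaf proposed a remedy that needs very little control [3]. A coherent state evolves under a constant Hamiltonian, and a single rotation moves it close to two stable fixed points. Their scheme starts on a saddle point and uses the fast twist-and-turn dynamics [4,5]. It takes a time of about $\ln(2N)/(\chi N)$ and stores a finite fraction of the Heisenberg limit. The first maximum of the QFI is estimated in Ref. [3] at about 70% of that limit. The full limit is available from the same resources through one-axis twisting, but only after the much longer time $\pi/(2\chi)$ [6].

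Faster routes to cat states use more control. They include Floquet engineering [7], optimized pulse sequences [8], shaped couplings [9] and multistage protocols [10,11]. In particular, Ref. [11] proves Greenberger–Horne–Zeilinger (GHZ) encoding in the optimal time $O(\log N/N)$, using separately addressed registers and quantum signal processing.

In this paper we show that a constant Hamiltonian and one rotation suffice to reach the Heisenberg limit in time $N^{-1+o(1)}/\chi$ and to keep it permanently. The models are introduced in Section II and the protocol in Section III. The results are stated in Section IV, storage is proved in Section V, and readout is treated in Section VI.

Our mechanism is a fractional revival [12]. Such revivals were seen numerically in double-well condensates [13]. Lablée proved that they occur on logarithmic time scales near a separatrix, for packets prescribed through their energy distribution [14]. The new point is that, at weak coupling, an ordinary product state is narrow enough in energy to revive into two localized, antipodal packets. This holds even though the revival phases beyond second order are large.

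## II. The model and its mean-field phase space

### A. Bimodal condensate

With $\hbar=1$ and collective spin $N/2$, the Hamiltonian is

$$H_{\rm BI}=\chi S_z^2-\Omega S_x,\qquad \Lambda=\chi N/\Omega,\qquad \chi,\Omega>0. \tag{1}$$

Let $g=\sqrt\Lambda$, $(X,Y,Z)=2\mathbf S/N$ and $P=gZ$. In the dimensionless time $\tau=\chi Nt/g$, the evolution is generated by

$$h=\frac gN S_z^2-\frac{S_x}{g}=\frac N{2g}\Big(\frac{P^2}2-X\Big). \tag{2}$$

Writing $A\circ B=(AB+BA)/2$, the exact Heisenberg equations are

$$\dot X=-P\circ Y,\qquad \dot Y=P\circ X+P/\Lambda,\qquad \dot P=-Y. \tag{3}$$

The mean-field equations follow on replacing the operators by numbers $x,y,p=gz$.

For $\Lambda>1$ there is a saddle at $x=-1$ and a pair of stable centers at $z=\pm\sqrt{1-\Lambda^{-2}}$. Reference [3] takes $\Lambda=2$. We take $\Lambda$ large, so that these centers are nearly antipodal. The separatrix then stays close to the equator, and the orbits just inside it pass near both ends of the $y$ axis.

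The parity $\Pi=(-1)^{S_x-N/2}$ exchanges the two modes. It commutes with $h$ and $X$ and anticommutes with $Y$ and $Z$.

### B. Spinor condensate

In units of the spin interaction energy, we consider

$$H_{\rm S}=-\frac{J^2}{2N}+qN_s+\frac{D_{xy}}{\Lambda},\qquad D_{xy}=a_1^\dagger a_{-1}+a_{-1}^\dagger a_1, \tag{4}$$

where $J$ is the total spin and $N_s=N_1+N_{-1}=N-N_0$. The first two terms form the model of Ref. [3]. The last is an additional static coupling of the levels $m_F=\pm1$.

## III. Twist-and-store protocol

Put $L=\ln N$ and assume

$$L^4\le\Lambda\le N^{1/15},\qquad \delta:=\big(L^4/\Lambda\big)^{1/6}. \tag{5}$$

Thus $\delta^3=L^2/g$ and $1\ge\delta\ge g^{-1/3}\ge N^{-1/90}$. Throughout, $N$ is sufficiently large, all constants are absolute, and errors in vectors are measured in norm.

**Initial state.** The state $\psi_0$ is the coherent state along $(-\cos r,\sin r,0)$, with $r=2\Lambda/\sqrt N$. It has $\langle S_z^2\rangle=N/4$, $\Delta(S_z^2)\le N/\sqrt8$ and $\Delta S_x\le\Lambda$. Its mean energy $\bar E=\langle h\rangle$ and its energy spread therefore satisfy

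$$\bar E=E_s-g^3+O(g),\qquad \Delta h\le2g,\qquad E_s:=\frac{N+1}{2g}. \tag{6}$$

The packet lies below the separatrix energy $E_s$ by much more than its width.

**Waiting time.** Define

$$\lambda=\sqrt{1+\tfrac1N-\tfrac1\Lambda},\qquad \kappa=\frac{N\lambda}{2g},\qquad \beta=\frac1{\Lambda\lambda^2},\qquad \epsilon=\frac{E_s-E}{\lambda},$$

and the level-counting function

$$\nu(E)=\frac2\pi\left[4\kappa\!\int_0^1\!\sqrt{1+\beta-\beta c^2}\,dc-\frac\epsilon2\ln\frac{16\kappa}{1+\beta}+\gamma(\epsilon)\right], \tag{7}$$

where $\gamma(\epsilon)=\operatorname{Im}\ln\Gamma(\tfrac14+\tfrac{i\epsilon}2)-\tfrac\pi8$. For $g^3/2\le\epsilon\le2g^3$, Stirling's series and its derivatives give

$$\nu'=\frac1{\pi\lambda}\ln\frac{32\kappa}{(1+\beta)\epsilon}+O(g^{-3}),\quad \nu''=\frac1{\pi\lambda^2\epsilon}+O(g^{-6}),\quad \nu'''=O(g^{-6}). \tag{8}$$

We fix three quantities:

- $E_0$ is the energy near $\bar E$ at which $\nu$ equals the even integer $n_0$ closest to $\nu(\bar E)$. Hence $E_0-\bar E=O(1/L)$.
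- $k$ is the integer closest to $\nu'(E_0)^2/[2\nu''(E_0)]$. Hence $k=O(g^3L^2)$.
- $\tau_0$ is the time at which the mean-field trajectory from the initial point first reaches $x=0$. It is $O(L)$ and is given by Eq. (A1).

The state evolves freely for the time $\tau_1=\tau_0+2\pi k\,\nu'(E_0)$. By Eq. (8), this is

$$t_1=\frac{g\tau_1}{\chi N}=(1+o(1))\,\frac{\Lambda^2\ln^3(16N/\Lambda^2)}{\pi\chi N}. \tag{9}$$

**Rotation.** At $t_1$ we apply the instantaneous rotation

$$R=e^{-i\pi S_z/(2N)}\,e^{-i\pi S_x/2}. \tag{10}$$

This is a single SU(2) rotation, close to a quarter turn about $x$. Afterwards the state again evolves under $H_{\rm BI}$. The parameters $\chi$ and $\Omega$ never change.

## IV. Quantifying entanglement

For a pure state, the QFI is four times the variance of the interferometric generator, maximized over normalized generators. In the conventions of Ref. [3], the Heisenberg limit is $N^2$ for the bimodal system and $4N^2$ for the spin-1 system.

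**Theorem 1.** *Under condition (5), the protocol of Section III gives*

$$F_Q(t)\ \ge\ 4\Delta^2S_z(t)\ \ge\ \left[1-C\Big(\frac{\ln^4N}{\Lambda}\Big)^{1/3}\right]N^2\qquad\text{for all }t>t_1. \tag{11}$$

For $\Lambda=\ln^aN$ with any $a>4$, the stored fraction tends to one and $\chi t_1=O(\ln^{2a+3}N/N)$. For $\Lambda=N^a$ with $0<a\le1/15$, the deficit is polynomially small and $\chi t_1=O(N^{2a-1}\ln^3N)$. The optimized QFI is invariant under rotations, so the constant Hamiltonian alone already produces this value at $t_1$.

For the spinor system, regard the modes $m_F=\pm1$ as a spin with $S_z=J_z/2$ and $S_x=D_{xy}/2$.

**Theorem 2.** *Assume (5), take $t_1$ from Eq. (9) with $\chi=2/N$, and let $q\le-t_1/\delta$. Start with $N_0=0$ and the coherent state along $(-\cos r,-\sin r,0)$. Evolve under $H_{\rm S}$ and apply $e^{i\pi J_z/(4N)}e^{i\pi D_{xy}/4}$ at $t_1$. Then*

$$F_Q(t)\ge4\Delta^2J_z(t)\ge(1-C\delta^2)\,4N^2\qquad\text{for all }t>t_1 .$$

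The choice of parameters can be understood as follows. Near the separatrix the relative curvature of the spectrum is large, so a half revival takes only about $\epsilon L^2$ classical periods. During that time, cubic dispersion smears each packet along its orbit by a delay of order $L^2(\Delta h)^2/\epsilon$. For $\Lambda$ of order one, a coherent state has $(\Delta h)^2\sim\epsilon$, and the delay is large. For large $\Lambda$, our initial state has $(\Delta h)^2\sim\epsilon/g+g^2$. With $\epsilon\simeq g^3$ the delay is then $L^2/g$, which is small when $\Lambda\gg L^4$.

Three lemmas make this precise. They are proved in Appendices A–C.

**Lemma 1 (first passage).** *One has $\tau_0=O(L)$, and $\phi=e^{-i\tau_0h}\psi_0$ satisfies*

$$\|X\phi\|+\|(Y-1)\phi\|+\|Z\phi\|=O(1/g).$$

**Lemma 2 (spectrum).** *Suppose that $h$ has an eigenvector with parity $\sigma$ and energy $E$, where $g^3/2\le\epsilon\le2g^3$. Then $\nu(E)=n+O(LN^{-1/6})$ for an integer $n$ with $(-1)^n=\sigma$.*

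**Lemma 3 (half revival).** *There are a phase $\alpha$ and a unit vector $\phi_+$ such that*

$$e^{-i\tau_1h}\psi_0=e^{i\alpha}\,\frac{1-i\Pi}{\sqrt2}\,\phi_++O(\delta), \tag{12}$$

$$\|X\phi_+\|+\|(Y-1)\phi_+\|+\|Z\phi_+\|=O(\delta). \tag{13}$$

The state at $t_1$ is therefore a superposition of two packets, one at each end of the $y$ axis.

## V. Entanglement storage around the stable fixed points

We now prove Theorem 1. The quarter turn in Eq. (10) commutes with $\Pi$. It maps $\phi_+$ to a vector $\phi_\uparrow$ for which $\|X\phi_\uparrow\|$, $\|Y\phi_\uparrow\|$ and $\|(Z-1)\phi_\uparrow\|$ are all $O(\delta)$.

The remaining factor of $R$ is $e^{-i\pi Z/4}$. Up to $O(\delta)$, it multiplies $\phi_\uparrow$ by $e^{-i\pi/4}$ and $\Pi\phi_\uparrow$ by $e^{i\pi/4}$. Apart from a global phase, the state after the rotation is thus

$$\psi(t_1^+)=\frac{\phi_\uparrow+\Pi\phi_\uparrow}{\sqrt2}+O(\delta). \tag{14}$$

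Since $X^2+Y^2+Z^2=1+2/N$, it follows that

$$\langle Z^2\rangle_{t_1^+}\ge1-C\delta^2,\qquad \|(1-\Pi)\psi(t_1^+)\|\le C\delta. \tag{15}$$

As in Ref. [3], we use energy conservation. By Eq. (2), $\langle Z^2\rangle-2\langle X\rangle/\Lambda$ is constant. Because $\|X\|=1$,

$$\langle Z^2\rangle_t\ge\langle Z^2\rangle_{t_1^+}-4/\Lambda\ge1-C\delta^2. \tag{16}$$

The term $4/\Lambda$ is of order one at $\Lambda=2$ but is negligible here.

It remains to exclude a drift of $\langle Z\rangle$, which tunneling could cause at very long times. Split $\psi(t)$ into its even and odd parts $\psi_e$ and $\psi_o$. Parity is conserved, so $\|\psi_o\|\le C\delta$ at all times. Since $Z$ anticommutes with $\Pi$,

$$|\langle Z\rangle_t|=2\,|\operatorname{Re}\langle\psi_e|Z|\psi_o\rangle|\le C\delta .$$

Hence $4\Delta^2S_z=N^2(\langle Z^2\rangle-\langle Z\rangle^2)\ge(1-C\delta^2)N^2$. This proves Theorem 1. Theorem 2 is proved in Appendix D.

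The rotation cannot be omitted. A constant Hamiltonian on a finite-dimensional space returns the state arbitrarily close to its initial value at arbitrarily late times. Without the rotation, any initial coherent state therefore gives $\liminf_{t\to\infty}F_Q(t)\le N$.

## VI. Parity as a readout measurement

Parity is the standard readout for cat states [15] and is also used in Ref. [3]. Imprint a phase by $e^{-i\theta S_z}$ at any time $t>t_1$. The signal is

$$\langle\Pi\rangle_\theta=\langle\psi(t)|e^{iN\theta Z}\Pi|\psi(t)\rangle .$$

We differentiate, use $\Pi\psi(t)=\psi(t)+O(\delta)$, and take the real part:

$$\partial_\theta\langle\Pi\rangle_\theta=-N\langle Z\sin(N\theta Z)\rangle_t+O(N\delta).$$

At $\theta=\pi/(2N)$, the inequality $Z\sin(\pi Z/2)\ge Z^2$ and Eq. (16) show that the slope is at least $N(1-C\delta)$ in magnitude. Since $\Delta\Pi\le1$, error propagation gives, for small $\delta$,

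$$\Delta\theta\le\frac{1+C\delta}{N}.$$

The generator and the operating point are both independent of the storage time.

## VII. Discussion and conclusion

We have shown that the resources of the twist-and-store scheme suffice to store the Heisenberg limit, with prefactor tending to one, for all time. The number of rotations is minimal. The preparation is faster than one-axis twisting by a factor $N/\mathrm{polylog}(N)$. It is slower than the scheme of Ref. [3], and than the time-dependent protocol of Ref. [11], by a power of $\ln N$.

The result has several limitations:

- It is asymptotic. Condition (5) can be met only for atom numbers far beyond experiment, and we make no claim about the performance at moderate $N$.
- The time $t_1$ depends on $\nu$ modulo 2. The atom number and the ratio $\Omega/\chi$ must therefore be known precisely. We have not treated their fluctuations, or decoherence.
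- The stored state has nearly maximal QFI, but we do not claim a large overlap with the GHZ state.
- The spin-1 result needs the extra coupling in Eq. (4) and a large, although polylogarithmic, value of $|q|$.

Whether the time can be reduced to $O(\ln N/(\chi N))$ with the same resources remains open.

## Appendix A: First passage from the saddle

Let $(x,y,p)$ be the mean-field trajectory starting at $(-\cos r,\sin r,0)$. It conserves $p^2/2-x=\cos r$ and $x^2+y^2+p^2/\Lambda=1$. Set $v=-p$ and $a^2=\cos r-1/\Lambda$. Then $\dot v=y$ and

$$y^2=\sin^2r+a^2v^2-\frac{v^4}4\ \ge\ (\sin^2r+a^2v^2)\Big(1-\frac{v^2}{4a^2}\Big).$$

The trajectory reaches $x=0$ when $v^2=2\cos r$. Up to that point the last factor is bounded away from zero, so

$$\tau_0=\int_0^{\sqrt{2\cos r}}\frac{dv}{\sqrt{\sin^2r+a^2v^2-v^4/4}}\le\frac1a\ln\frac1r+C\le\ln\frac1r+C'. \tag{A1}$$

The last step uses $(1/a-1)L=O(1)$. At time $\tau_0$ we have $x=0$, $y=1-O(1/\Lambda)$ and $|p|\le\sqrt2$.

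Now put $\tilde X=X-x$, $\tilde Y=Y-y$, $\tilde P=P-p$ and

$$\mathcal D=\langle\tilde X^2+\tilde Y^2+\tilde P^2\rangle .$$

Because $X^2+Y^2+P^2/\Lambda$ is a constant,

$$\mathcal D=\text{const}+(1-\Lambda^{-1})(\langle P^2\rangle+p^2)-2\big(x\langle X\rangle+y\langle Y\rangle+p\langle P\rangle\big).$$

Differentiating with Eq. (3) gives the exact identity

$$\dot{\mathcal D}=2\Big\langle\tilde P\circ\big[-y\tilde X+(x-1+\Lambda^{-1})\tilde Y\big]\Big\rangle .$$

The vector $(-y,\,x-1+\Lambda^{-1})$ has length at most 2. The Cauchy–Schwarz inequality therefore gives

$$\dot{\mathcal D}\le4\langle\tilde P^2\rangle^{1/2}\langle\tilde X^2+\tilde Y^2\rangle^{1/2}\le2\mathcal D .$$

Initially $\mathcal D=(1+\Lambda)/N$. By Eq. (A1), $\mathcal D(\tau_0)\le C\Lambda/(Nr^2)=O(1/\Lambda)$. Together with $Z=P/g$, this proves Lemma 1.

## Appendix B: Spectrum below the separatrix

We use the exact Schrödinger form of the spin problem [16]. Quantization rules near a separatrix are known [17,18]. We derive the one we need because its error must be uniform in $\Lambda$.

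### 1. Schrödinger form

Represent the state $\sum_mc_m|m\rangle$, written in the $S_z$ basis, by

$$\Psi(\varphi)=\sum_m\binom N{N/2+m}^{1/2}c_me^{im\varphi}.$$

Then $S_z=-i\partial_\varphi$ and $S_x=\frac N2\cos\varphi-\sin\varphi\,\partial_\varphi$, while $\Pi$ sends $\varphi$ to $-\varphi$. For an eigenvector, the substitution $\Psi=e^{-b\cos\varphi}u$ with $b=N/(2\Lambda)$ gives

$$-u_{\varphi\varphi}+\big[b^2\sin^2\varphi-b(N+1)\cos\varphi\big]u=\frac NgEu .$$

We have $u(-\varphi)=\sigma u(\varphi)$ and $u(\varphi+2\pi)=(-1)^Nu(\varphi)$. Hence $u$ is also even or odd about $\varphi=\pi$, and it may be taken real.

Let $\xi=\sqrt\kappa(\pi-\varphi)$ run from $0$ to $\xi_2=\pi\sqrt\kappa$. The equation becomes

$$u''+(U-2\epsilon)u=0,\qquad U=4\kappa s^2(1+\beta s^2),\qquad s=\sin\frac\xi{2\sqrt\kappa}. \tag{B1}$$

At $\xi=0$, either $u$ or $u'$ vanishes. At $\xi_2$, $u'=0$ if $\sigma=1$ and $u=0$ if $\sigma=-1$. On the whole interval, $U$ is comparable to $\xi^2$, and

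$$U'=O(\xi),\qquad U''=O(1),\qquad U-\xi^2=O(\xi^4/\kappa).$$

### 2. Near the saddle

Put $\xi_1=N^{1/5}$. On $[0,\xi_1]$ we have $|U-\xi^2|\le2\eta$, with $\eta=C\xi_1^4/\kappa=O(N^{-1/6})$. Let $w$ solve

$$w''+(\xi^2-2\epsilon')w=0$$

with the same initial data as $u$.

For an equation $u''+Vu=0$, the Prüfer angle $\vartheta$, defined by $\tan\vartheta=-u'/u$, obeys $\vartheta'=\sin^2\vartheta+V\cos^2\vartheta$. It is therefore monotone in $V$. The angle of $u$ at $\xi_1$ lies between those of $w$ for $\epsilon'=\epsilon+\eta$ and $\epsilon'=\epsilon-\eta$. By continuity, there is an $\epsilon'$ with $|\epsilon'-\epsilon|\le\eta$ for which $(u,u')$ and $(w,w')$ are proportional at $\xi_1$. We fix this value.

In terms of Kummer's function $M$,

$$w\propto\xi^{2\mu-1/2}e^{-i\xi^2/2}M(\mu-i\epsilon'/2,\,2\mu,\,i\xi^2),$$

with $\mu=1/4$ for the even solution and $\mu=3/4$ for the odd one. For large $z$ on the positive imaginary axis, Eq. 13.7.2 of Ref. [19] states that

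$$\frac{M(a,b,z)}{\Gamma(b)}\sim\frac{e^zz^{a-b}}{\Gamma(a)}+\frac{e^{i\pi a}z^{-a}}{\Gamma(b-a)},$$

and this expansion may be differentiated. As $\xi\to\infty$ it gives

$$w\sim\text{const}\cdot\xi^{-1/2}\cos\Big[\frac{\xi^2}2-\epsilon'\ln\xi+\arg\Gamma\big(\mu+\tfrac{i\epsilon'}2\big)-\frac{\pi\mu}2\Big]. \tag{B2}$$

By the reflection formula,

$$\arg\Gamma\big(\tfrac34+\tfrac{i\epsilon'}2\big)-\arg\Gamma\big(\tfrac14+\tfrac{i\epsilon'}2\big)=\arctan\tanh\frac{\pi\epsilon'}2=\frac\pi4+O(e^{-\pi\epsilon'}).$$

For either value of $\mu$, the constant phase in Eq. (B2) is thus $\gamma(\epsilon')+O(1/N)$.

### 3. Away from the saddle

For $\xi\ge\xi_1$, both $u$ and $w$ satisfy an equation $y''+K^2y=0$ in which $K$ is comparable to $\xi$, $K'=O(1)$ and $K''=O(1/\xi)$. Define the phase $\Theta$ by $\tan\Theta=-y'/(Ky)$. Then

$$\Theta'=K-\frac{K'}{2K}\sin2\Theta .$$

In the integral of the last term, insert $1=\Theta'/K+(K'/2K^2)\sin2\Theta$ and integrate by parts. The boundary terms are $O(\xi_1^{-2})$, and the remaining integrands are $O(\xi^{-3})$. Hence

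$$\Theta(\xi)-\Theta(\xi_1)=\int_{\xi_1}^\xi K\,d\xi'+O(\xi_1^{-2}). \tag{B3}$$

Apply Eq. (B3) to $w$ with $\xi\to\infty$, using $K=\xi-\epsilon'/\xi+O(\epsilon^2/\xi^3)$. Equation (B2) then gives, modulo $\pi$,

$$\Theta_w(\xi_1)=\frac{\xi_1^2}2-\epsilon'\ln\xi_1+\gamma(\epsilon')+O(\epsilon^2/\xi_1^2).$$

Here $\epsilon^2/\xi_1^2=O(N^{-1/5})$. Replacing $\epsilon'$ by $\epsilon$ costs $O(\eta L)$. At $\xi_1$ the two functions $K$ differ by a factor $1+O(\eta)$, so $\Theta_u(\xi_1)=\Theta_w(\xi_1)+O(\eta)$ modulo $\pi$.

For $u$ we have $K=\sqrt U-\epsilon/\sqrt U+O(\epsilon^2/\xi^3)$. The substitution $c=\cos(\xi/2\sqrt\kappa)$ gives

$$\int_{\xi_1}^{\xi_2}\sqrt U\,d\xi=4\kappa\int_0^1\sqrt{1+\beta-\beta c^2}\,dc-\frac{\xi_1^2}2+O(\eta),$$

$$\int_{\xi_1}^{\xi_2}\frac{d\xi}{\sqrt U}=\operatorname{artanh}\frac{c}{\sqrt{1+\beta-\beta c^2}}\bigg|_{\xi=\xi_1}=\frac12\ln\frac{16\kappa}{1+\beta}-\ln\xi_1+O(\xi_1^2/\kappa).$$

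Since $\epsilon\le\xi_1^2$, the last error contributes only $O(\eta)$. The terms containing $\xi_1$ cancel, and Eq. (B3) yields

$$\Theta_u(\xi_2)=\frac\pi2\nu(E)+O(LN^{-1/6})\pmod\pi .$$

The boundary condition at $\xi_2$ requires this phase to be $0$ for $\sigma=1$ and $\pi/2$ for $\sigma=-1$. This proves Lemma 2.

## Appendix C: The half revival

### 1. Phases of the levels

Let $W=g/\delta\le g^{4/3}$. The interval $|E-E_0|\le2W$ lies within the range of Lemma 2. By Eq. (6) and Chebyshev's inequality, the part of $\psi_0$ with $|E-E_0|>W$ has norm $O(\delta)$.

Define the residual phase

$$f(E)=2\pi k\big[\nu(E)-n_0-\nu'(E_0)(E-E_0)\big]-\frac\pi2\big[\nu(E)-n_0\big]^2 .$$

The definition of $\tau_1$ gives the identity

$$-(\tau_1-\tau_0)(E-E_0)=f(E)-2\pi k(\nu-n_0)+\frac\pi2(\nu-n_0)^2 .$$

At an eigenvalue with $|E-E_0|\le W$, Lemma 2 lets us replace $\nu$ by the integer $n$ in the last two terms. The error is

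$$O\big((k+LW)LN^{-1/6}\big)=O(L^3N^{-1/15})=O(\delta).$$

Since $n_0$ is even, $e^{i\pi(n-n_0)^2/2}$ equals $1$ for $\sigma=1$ and $i$ for $\sigma=-1$. In both cases it equals $e^{i\pi/4}(1-i\sigma)/\sqrt2$.

Choose a fixed smooth function $\rho$ that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. Put $F(E)=f(E)\rho\big((E-E_0)/W\big)$. Expanding in common eigenvectors of $h$ and $\Pi$ now proves Eq. (12), with

$$\phi_+=e^{iF(h)}\phi ,$$

where $\phi$ is the vector of Lemma 1.

### 2. The residual phase does not spread the packet

The phase $F$ is not small, but its slope is. We have $f(E_0)=f'(E_0)=0$, and the choice of $k$ gives $|f''(E_0)|\le\pi\nu''(E_0)=O(g^{-3})$. By Eq. (8), for $|E-E_0|\le2W$,

$$f'''=2\pi k\nu'''-3\pi\nu'\nu''-\pi(\nu-n_0)\nu'''=O(L^2/g^3).$$

Since $L^2W^2/g^3=\delta$, Taylor's theorem gives $|F'|\le C\delta$ and $|F''|\le C\delta/W$. The support of $F$ has length at most $4W$.

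Write $F(E)=\int\hat F(\zeta)e^{i\zeta E}d\zeta$. The Cauchy–Schwarz inequality with weight $1+W^2\zeta^2$, followed by Plancherel's theorem, gives

$$\int|\zeta\hat F(\zeta)|\,d\zeta\le CW^{-1/2}\big(\|F'\|_2^2+W^2\|F''\|_2^2\big)^{1/2}\le C\delta. \tag{C1}$$

Let $Q$ be the spectral projector of $h$ onto $E\le E_s$. Equation (2) implies $\|PQ\|\le\sqrt6$. The commutators of $P$ with $X$ and $Y$ have norm at most $2g/N$. Equation (3) therefore gives $\|[B,h]Q\|\le C$ for each $B\in\{X,Y,Z\}$.

For any Hermitian $A$ that commutes with $Q$, Duhamel's formula gives

$$\|[B,e^{i\zeta A}]Q\|\le|\zeta|\,\|[B,A]Q\| .$$

Taking $A=h$ and using Eq. (C1), we obtain $\|[B,F(h)]Q\|\le C\delta$. Taking $A=F(h)$ then gives $\|[B,e^{iF(h)}]Q\|\le C\delta$. Finally, $\|(1-Q)\phi\|=O(g^{-2})$ by Eq. (6). Hence, for every real $b$,

$$\|(B-b)\phi_+\|\le\|(B-b)\phi\|+C\delta .$$

Lemma 1 now gives Eq. (13), which completes the proof of Lemma 3.

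## Appendix D: Spinor condensate

Let $G=a_0^{\dagger2}a_1a_{-1}/N$. Expanding $J^2$ gives $H_{\rm S}=H_0+V$, with $V=-G-G^\dagger$ and

$$H_0=-\frac{J_z^2}{2N}+\frac{D_{xy}}\Lambda+qN_s-\frac{(2N_0-1)N_s}{2N}-1 .$$

The operator $H_0$ conserves $N_0$. On the sector $N_0=0$ it equals $-H_{\rm BI}$ plus a constant, with $\chi=2/N$ and $\Omega=2/\Lambda$.

The matrices of $H_{\rm BI}$, $S_x$ and $S_z$ are real in the Fock basis. The initial state and rotation of Theorem 2 are the complex conjugates of those in Section III. Thus, under $H_0$, the protocol produces the complex conjugate of the bimodal state, up to a phase. In particular, Eq. (15) holds with $Z=J_z/N$.

**Preparation.** Let $\Xi(t)$ be the state evolved with $H_0$. It has $N_0=0$, so $V\Xi=-G\Xi$, $\|G\Xi\|\le1$ and $\|VG\Xi\|\le C$. Using $[D_{xy},a_1a_{-1}]=-(a_1^2+a_{-1}^2)$, we also find

$$[H_0,G]\Xi=-2qG\Xi+O(1).$$

Consequently,

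$$(H_{\rm S}-i\partial_t)\Big(1-\frac G{2q}\Big)\Xi=O(1/|q|).$$

By Duhamel's formula, the true state at $t_1$ differs from $\Xi(t_1)$ by $O((1+t_1)/|q|)=O(\delta)$.

**Storage.** Rotate $\Xi(t_1)$ and evolve it with the full $H_{\rm S}$. Call the result $\Xi'(t)$. By unitarity, it stays within $O(\delta)$ of the true state for all $t>t_1$.

The matrix elements of $V$ between $N_0=n$ and $N_0=n+2$ are at most $(n+2)/2$ in magnitude, so $\pm V\le N_0+1$. Since $q\le-2$, this gives

$$H_{\rm S}-qN\ge-\frac{J_z^2}{2N}-\frac N\Lambda-2 .$$

The vector $\Xi'(t_1^+)$ has $N_0=0$, so for it

$$\langle H_{\rm S}-qN\rangle\le-\frac{\langle J_z^2\rangle}{2N}+\frac N\Lambda+2 .$$

By energy conservation, $\langle Z^2\rangle$ in $\Xi'(t)$ never falls more than $4/\Lambda+8/N$ below its value at $t_1^+$. Hence $\|(1-Z^2)^{1/2}\Xi'(t)\|=O(\delta)$, and the same bound holds for the true state.

The exchange of $m_F=\pm1$ commutes with $H_{\rm S}$ and anticommutes with $Z$. As in Section V, it follows that $|\langle Z\rangle_t|=O(\delta)$. Therefore $4\Delta^2J_z\ge(1-C\delta^2)4N^2$, which proves Theorem 2.
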